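\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\Geo}{Geo}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[A short proof of the block size theorem]{A short proof of the block size theorem for Geometric($p$)-biased permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
List the distinct values of an i.i.d.\ Geometric($p$) sequence in order of appearance, and let $K$ be the size of the first block of the resulting permutation. Cristali, Ranjan, Steinberg, Beckman, Durrett, Junge and Nolen proved that $p\log K$ tends in probability to an explicit constant $b$ as $p\to0$, and that $K$ is dominated by a Geometric($pe^{-b/p}$) variable. We give a short, self-contained proof. It reduces both tails of $K$ to the probability of a single event, which is then estimated by the integral test. The same estimates show that $K/\E K$ is asymptotically exponential.
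\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent samples from a distribution $\mathbf p=(p_1,p_2,\ldots)$ that charges every positive integer. Deleting repeated values leaves the \emph{$\mathbf p$-biased permutation} $\Pi=(\Pi_1,\Pi_2,\ldots)$. Write $[k]=\{1,\ldots,k\}$, and say that the sample \emph{splits at $k$} if $\{X_1,\ldots,X_n\}=[k]$ for some $n$, or equivalently if $\Pi([k])=[k]$. The \emph{block size} is
$$
K=\inf\{k\ge1\colon \text{the sample splits at } k\},
$$
and $N$ is the least $n$ with $\{X_1,\ldots,X_n\}=[K]$. For instance, the sample $2,5,2,1,3,1,4,\ldots$ gives $\Pi=(2,5,1,3,4,\ldots)$, $K=5$ and $N=7$.

We borrow the language of the \emph{rainstick process} from Cristali et al.\ \cite{rain}. The $n$th raindrop wets the site $X_n$, and there is a split at $k$ when all of $[k]$ gets wet before any rain falls on $(k,\infty)$. Unless stated otherwise, $\mathbf p$ is the $\Geo(p)$ distribution $p_j=pq^{j-1}$, where $0<p<1$ and $q=1-p$. The main theorem of \cite{rain} says that $K=e^{(b+o(1))/p}$ with high probability as $p\to0$, for an explicit constant $b$. We know of no proof besides the original one, and the purpose of this note is to give a simpler one.

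The model is the Bernoulli sieve \cite{sieve} with deterministic stick breaking. Pitman and Tang \cite[Proposition 1.7]{PT} showed that its splits form a renewal process with $\E K<\infty$, and gave an integral formula for
$$
u_k=\P[\text{the sample splits at } k].
$$
The sequence $u_k$ decreases to a limit $u$; see also Duchamps, Pitman and Tang \cite[Lemma 2.1]{DPT}. Our starting point \eqref{eq:race} is the Pitman--Tang formula written as a probability. We rederive it from the classical description of size-biased orders by exponential clocks, which is surveyed in \cite{orders}.

\subsection*{Overview of results}
Set
$$
b=\log2-\int_0^\infty\log(1-2^{-e^y})\,dy\approx1.1524 .
$$
The first two statements together make up the main theorem of \cite{rain}.

\begin{thm}\label{thm:upper}
For every $p\in(0,1)$ and every integer $n\ge0$,
$$
\P[K>n]\le(1-pe^{-b/p})^n .
$$
Thus $\Geo(pe^{-b/p})$ stochastically dominates $K$, and $\E K\le p^{-1}e^{b/p}$. For each $\epsilon>0$ we have $\P[K>e^{(b+\epsilon)/p}]\to0$ as $p\to0$.
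\end{thm}

The proof keeps two ideas from \cite{rain}: each new maximum gives a fresh chance to form a block, and that chance can be bounded below by looking at time $\log2$. We use them to bound the hazard rate of $K$ directly, so the coupling with a modified process on $\mathbb Z$ and the random sum of its jumps are no longer needed.

\begin{thm}\label{thm:lower}
There is an absolute constant $C$ such that, for $p\le1/2$ and $x\ge0$,
$$
\P[K\le x]\le C\bigl(p+xp^{-1}e^{-b/p}\bigr).
$$
Consequently, as $p\to0$, we have $\P[K>e^{(b-\epsilon)/p}]\to1$ for each $\epsilon>0$, and $p\log K\to b$ in probability.
\end{thm}

This is the harder half in \cite{rain}, and it is where most of the simplification occurs. Both proofs use $\P[K=k]\le u_k$. In \cite{rain}, $u_k$ appears as an integral over time, and the integrand is compared with the probability of the most likely block at each time. This involves locating that block, proving a Riemann sum limit uniformly in $k$ and time, and giving separate bounds for small and large times. Another auxiliary process excludes $k\le 2p^{-3/2}$. Here two observations replace these steps. First, $\sum_k(u_k-u)=O(p)$, so only the single number $u$ has to be estimated. Second, $b$ is the global minimum of an explicit function that does not depend on $p$, and this controls all times at once.

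The other two theorems of \cite{rain} also have brief proofs, which we include for completeness. The first is deduced as in \cite{rain}, except that we stay in discrete time.

\begin{thm}\label{thm:N}
As $p\to0$, the variable $p\log\log N$ tends to $b$ in probability.
\end{thm}

\begin{thm}\label{thm:stretch}
Suppose instead that $\P[X_1\ge k]=e^{1-k^\alpha}$ for $k\ge1$, where $0<\alpha<1$. Then $\P[K=\infty]>0$.
\end{thm}

Finally, in the geometric case our estimates identify the limit law of $K$, which we have not seen in the literature. This is the only place where we use the renewal property.

\begin{thm}\label{thm:exp}
As $p\to0$, the ratio $K/\E K$ converges in distribution to an exponential variable with mean $1$.
\end{thm}

\section{Proofs}

Let the drops fall at the times of a rate $1$ Poisson process. The sites $j$ are then first hit at independent exponential times with rates $p_j$. Let $\xi_0,\xi_1,\ldots$ be independent exponential variables with mean $1$. For fixed $k$, we may represent the first hitting time of $(k,\infty)$ as $\xi_0/q^k$, and that of the site $k+1-i$ as $\xi_i/(pq^{k-i})$ for $1\le i\le k$. Multiplying these times by $pq^k$ gives
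\begin{equation}\label{eq:race}
u_k=\P[\,q^i\xi_i\le p\xi_0\text{ for }1\le i\le k\,].
\end{equation}
The events on the right are nested, so
$$
u_k\downarrow u=\P[W\le p\xi_0],\qquad\text{where } W=\sup_{i\ge1}q^i\xi_i .
$$
The constant $b$ enters only through the following lemma.

\begin{lemma}\label{lem:u}
For every $p\in(0,1)$,
$$
e^{-b/p}\le u\le(1+bq/p)\,e^{-bq/p}.
$$
In particular, $u=O(p^{-1}e^{-b/p})$.
\end{lemma}

\begin{proof}
The function $h(x)=-\log(1-e^{-x})$ is positive and decreasing on $(0,\infty)$, and $h(\log2)=\log2$. For $s>0$ put
$$
I(s)=\int_0^\infty h(se^y)\,dy=\int_s^\infty\frac{h(x)}{x}\,dx .
$$
The derivative of $s+I(s)$ is $1-h(s)/s$, which is negative for $s<\log2$ and positive for $s>\log 2$. Hence
\begin{equation}\label{eq:min}
\min_{s>0}\,\bigl(s+I(s)\bigr)=\log2+I(\log2)=b .
\end{equation}
Write $q=e^{-\delta}$, so that $p\le\delta\le p/q$. By independence, $-\log\P[W\le s]=\sum_{i\ge1}h(se^{i\delta})$. By the integral test this sum lies between $I(s/q)/\delta$ and $I(s)/\delta$. With $c=q/p$, it follows that
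\begin{equation}\label{eq:W}
e^{-I(s)/p}\le\P[W\le s]\le e^{-cI(s/q)}\qquad\text{for all } s>0 .
\end{equation}
The left inequality gives
$$
u\ge\P[W\le\log2]\,\P[p\xi_0\ge\log2]\ge e^{-b/p}.
$$
For the upper bound, condition on $p\xi_0/q$, which is exponential with rate $c$. The right inequality in \eqref{eq:W}, followed by \eqref{eq:min} and $I\ge0$, gives
\[
u\le\int_0^\infty ce^{-c(s+I(s))}\,ds\le\int_0^\infty ce^{-c\max(b,s)}\,ds=(1+bc)e^{-bc}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Fix $k\ge1$. For $n\ge1$, let $D_n$ be the event that $X_1,\ldots,X_{n-1}$ are all less than $k$ and none of the sets $\{X_1,\ldots,X_m\}$, $1\le m<n$, has the form $[j]$. A split below $k$ can only be completed before the first drop in $[k,\infty)$. So, up to a null set, $\{K\ge k\}$ is the disjoint union of the events $D_n\cap\{X_n\ge k\}$.

If $D_n$ occurs, $X_n=k$, and the sample $X_{n+1},X_{n+2},\ldots$ splits at $k$, then $K=k$. These three events are independent, and $\P[X_n=k]=p\,\P[X_n\ge k]$. Summing over $n$ gives
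$$
\P[K=k]\ge pu_k\,\P[K\ge k].
$$
By Lemma \ref{lem:u} we have $u_k\ge u\ge e^{-b/p}$, so $\P[K>k]\le(1-pe^{-b/p})\,\P[K>k-1]$. Induction gives the stochastic domination, and hence the bound on $\E K$. The last claim follows from Markov's inequality. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We first check that replacing every $u_k$ by $u$ costs very little.

\begin{lemma}\label{lem:sum}
For $p\le1/2$ we have $\sum_{k\ge1}(u_k-u)=O(p)$.
\end{lemma}

\begin{proof}
Conditioning on $\xi_0$ in \eqref{eq:race} and using $\P[\xi_i\le x]\le x$, we get
\begin{equation}\label{eq:small}
u_k\le\E\prod_{i=1}^k(pq^{-i}\xi_0)=k!\,p^kq^{-k(k+1)/2}.
\end{equation}
Since $u_k$ decreases, the terms with $k\le p^{-2}$ contribute at most $u_1+u_2+p^{-2}u_3=O(p)$. For the others, \eqref{eq:race} and a union bound give
$$
u_k-u\le\sum_{i>k}\P[p\xi_0<q^i\xi_i]=\sum_{i>k}\frac{q^i}{p+q^i}\le\frac{q^k}{p^2}.
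$$
So the terms with $k>p^{-2}$ contribute at most $p^{-3}q^{1/p^2}\le p^{-3}e^{-1/p}=O(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemmas \ref{lem:sum} and \ref{lem:u},
$$
\P[K\le x]\le\sum_{1\le k\le x}u_k\le O(p)+xu=O\bigl(p+xp^{-1}e^{-b/p}\bigr).
$$
At $x=e^{(b-\epsilon)/p}$ this tends to $0$. Together with Theorem \ref{thm:upper}, it shows that $p\log K\to b$ in probability.
\end{proof}

This completes the proof of the main theorem.

\subsection{Proof of Theorem \ref{thm:N}}

Let $M_n=\max(X_1,\ldots,X_n)$, so that $K=M_N$ and $\P[M_n\le k]=(1-q^k)^n$. Since $M_n$ is nondecreasing,
\begin{align*}
\P[N\le n]&\le\P[K\le k]+\P[M_n>k]\le\P[K\le k]+nq^k,\\
\P[N>n]&\le\P[K>k]+\P[M_n\le k]\le\P[K>k]+e^{-nq^k}.
\end{align*}
Fix $a>0$ with $a\ne b$. Put $a'=(a+b)/2$, $n=\lfloor\exp(e^{a/p})\rfloor$ and $k=\lfloor e^{a'/p}\rfloor$. As $p\to0$,
$$
\log(nq^k)=(1+o(1))\,e^{a/p}-(1+o(1))\,pe^{a'/p}.
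$$
If $a<b$, then $nq^k\to0$, and $\P[N\le n]\to0$ by Theorem \ref{thm:lower}. If $a>b$, then $nq^k\to\infty$, and $\P[N>n]\to0$ by Theorem \ref{thm:upper}. \qed

\subsection{Proof of Theorem \ref{thm:stretch}}

Let $t_k=\P[X_1>k]$ and $S\subset[k]$. As in \eqref{eq:small}, the probability that all of $S$ gets wet before rain falls on $(k,\infty)$ is
\begin{equation}\label{eq:S}
\E\prod_{j\in S}\bigl(1-e^{-\xi_0p_j/t_k}\bigr)\le|S|!\prod_{j\in S}\frac{p_j}{t_k}.
\end{equation}
Let $r=\lceil2/(1-\alpha)\rceil$. For $k>r$ and $k-r\le j\le k$,
$$
\frac{p_j}{t_k}\le\frac{\P[k-r\le X_1\le k]}{t_k}=e^{(k+1)^\alpha-(k-r)^\alpha}-1=O(k^{\alpha-1}),
$$
where implied constants depend only on $\alpha$.

Condition on $X_1=m$, where $m>r$. Then there is no split below $m$. For $k\ge m$, fix an $r$-element set $S\subset\{k-r,\ldots,k\}\setminus\{m\}$. A split at $k$ requires $X_2,X_3,\ldots$ to wet all of $S$ before hitting $(k,\infty)$. By \eqref{eq:S}, this has probability $O(k^{-r(1-\alpha)})=O(k^{-2})$. Summing over $k\ge m$ gives $\P[K<\infty\mid X_1=m]=O(1/m)$, which is less than $1$ for large $m$. Since $p_m>0$, the theorem follows. \qed

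\subsection{Proof of Theorem \ref{thm:exp}}

By \cite[Proposition 1.7(i)]{PT}, the points at which a $\Geo(p)$ sample splits are the partial sums of independent copies of $K$. Therefore, for $0<z<1$ and $p\le1/2$,
$$
\frac1{1-\E z^K}=1+\sum_{k\ge1}u_kz^k=1+\frac{uz}{1-z}+O(p),
$$
where the error is uniform in $z$ by Lemma \ref{lem:sum}. Multiplying by $1-z$ and letting $z\uparrow1$ recovers the renewal identity $\E K=1/u$. Now fix $\theta>0$, take $z=e^{-\theta u}$, and let $p\to0$. Since $u\to0$, the right side tends to $1+1/\theta$. Hence $\E e^{-\theta uK}\to1/(1+\theta)$, and the continuity theorem for Laplace transforms finishes the proof. \qed

\begin{thebibliography}{CRS+18}

\bibitem[CRS+18]{rain}
I.~Cristali, V.~Ranjan, J.~Steinberg, E.~Beckman, R.~Durrett, M.~Junge, and J.~Nolen, \emph{Block size in Geometric($p$)-biased permutations}, Electron. Commun. Probab. \textbf{23} (2018), no.~80, 1--10. arXiv:1708.05626.

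\bibitem[DPT17]{DPT}
J.-J. Duchamps, J.~Pitman, and W.~Tang, \emph{Renewal sequences and record chains related to multiple zeta sums}, arXiv:1707.07776 (2017).

\bibitem[Gne04]{sieve}
A.~Gnedin, \emph{The Bernoulli sieve}, Bernoulli \textbf{10} (2004), no.~1, 79--96.

\bibitem[Gne23]{orders}
A.~Gnedin, \emph{Infinite size-biased orders}, arXiv:2309.15799 (2023).

\bibitem[PT19]{PT}
J.~Pitman and W.~Tang, \emph{Regenerative random permutations of integers}, Ann. Probab. \textbf{47} (2019), no.~3, 1378--1416. arXiv:1704.01166.

\end{thebibliography}

\end{document}
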